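\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Rh}{\mathsf{R}^{\mathsf{hyb}}}
\newcommand{\Ri}{\mathsf{R}^{\mathsf{int}}}
\newcommand{\Ra}{\mathsf{R}^{\mathsf{amp}}}
\newcommand{\Rg}{\mathsf{R}^{\mathsf{gp}}}
\newcommand{\Ro}{\mathsf{R}^{\mathsf{out}}}
\newcommand{\Pb}{\mathsf{P}}

\begin{document}

\title{Empirical Coordination with Non-Causal Encoder and Decoder: Hybrid Coding Is Not Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
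\maketitle

\begin{abstract}
For empirical coordination over a noisy channel with non-causal encoder and decoder, the best known sufficient condition comes from hybrid coding. Whether it is also necessary has been open since 2011. We show that it is not: an achievable distribution can violate it by arbitrarily many bits. Hybrid coding is also suboptimal for non-causal state communication, and there is one achievable distribution that escapes all its finite-letter extensions. We give a strictly larger inner bound, based on codewords that are permutations. We also give a single-letter converse that is strictly below the Gel'fand-Pinsker and state amplification bounds whenever neither of them meets the hybrid coding rate.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two agents connected by a noisy channel are empirically coordinated when the joint type of the source, the channel symbols and the decoder's actions is close to a target distribution \cite{CPC}. The channel input is then both a signal and an action. The set of achievable targets determines the optimal value of every average distortion, cost or utility.

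The problem was solved in \cite{CS} for causal encoding and in \cite{LT17} for causal decoding, and Markov channels are treated in \cite{ZLO}. When both agents are non-causal, Cuff and Schieler \cite{CS} derived an inner bound from hybrid coding \cite{MLK}. Le Treust \cite[Theorem III.1]{LT15} extended it to two-sided state information and added an outer bound. The inner bound is tight for a perfect channel, for lossless decoding and for independent source and channel \cite{LT15}. It was implemented with polar codes in \cite{Polar} and carried over to strong coordination in \cite{CLLB}; both papers leave its optimality open. The same question arises in state communication, which is solved for Gaussian channels \cite{SCCK}, for list decoding of the state \cite{KSC} and for causal encoders \cite{CKM}. Bounds for non-causal encoders are studied in \cite{CM} and, with feedback, in \cite{BL}.

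We answer both questions in the negative, and we improve both halves of \cite[Theorem III.1]{LT15}. The counterexample is algebraic and needs no numerical computation. Huang, Liu and Liu \cite{HLL} recently found a two-letter gain for a different problem, Marton's inner bound for the broadcast channel. Our proofs do not use their result.

Sec.~\ref{sec:model} fixes the model and Sec.~\ref{sec:bounds} states the new bounds. Sec.~\ref{sec:cases} gives the cases in which they beat the earlier ones, and Sec.~\ref{sec:conclusion} concludes. The proofs are in App.~\ref{app:ach}--\ref{app:finite}.

\section{System Model}\label{sec:model}

Alphabets are finite and logarithms are in base 2. We write $Y^{-i}$ for $Y^n$ without $Y_i$, and $Y_D$ for $(Y_i)_{i\in D}$. Distances between distributions are in total variation.

In \cite{LT15} the encoder observes $(U^n,S^n)$ and the decoder observes $(Y^n,Z^n)$, for an i.i.d.\ source $\PP_{\sf usz}$ and a memoryless channel $\mc{T}_{\sf y|xs}$. The pair $(Y,Z)$ is the output of the memoryless channel $\mc{T}(y|x,s)\PP(z|u,s)$. We therefore lose nothing by \emph{renaming $(U,S)$ as $S$ and $(Y,Z)$ as $Y$}. A problem is now a state distribution $\PP(s)$, a channel $\mc{T}(y|s,x)$ and an action alphabet $\mc{V}$. A distribution $\QQ$ on $\mc{B}=\mc{S}\times\mc{X}\times\mc{Y}\times\mc{V}$ is \emph{admissible} if $\QQ(s,x,y)=\PP(s)\QQ(x|s)\mc{T}(y|s,x)$.

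\begin{definition}
A code consists of maps $X^n=f(M,S^n)$ and $(\hat M,V^n)=g(Y^n)$, where the message $M$ is uniform and independent of $S^n$. A pair $(\R,\QQ)$ with $\R\ge0$ is achievable if, for every $\delta>0$ and all large $n$, some code with at least $2^{n(\R-\delta)}$ messages has the following property: with probability at least $1-\delta$, $\hat M=M$ and the type of $(S^n,X^n,Y^n,V^n)$ is within $\delta$ of $\QQ$. The target $\QQ$ is achievable if $(0,\QQ)$ is.
\end{definition}

The set of achievable pairs is closed.

\begin{definition}
A \emph{$k$-scheme} for an admissible $\QQ$ is a distribution
\[
P(w,s^k,x^k)\,\prod_{i=1}^k\mc{T}(y_i|s_i,x_i)\;P(v^k|w,y^k)
\]
under which the laws of $(S_i,X_i,Y_i,V_i)$, $1\le i\le k$, average to $\QQ$. It is an \emph{i.i.d.\ $k$-scheme} if moreover $S^k\sim\PP^{\otimes k}$.
\end{definition}

We use four functions of $\QQ$. Letters without an index have law $\QQ$.
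\begin{align}
\Rh_k&=\max\ \tfrac1k\big(I(W;Y^k)-I(W;S^k)\big),\label{eq:hyb}\\
\Ri_k&=H(Y)-H(S)\nonumber\\
&\quad+\max\ \tfrac1k\big(H(S^k|W)-H(Y^k|W)\big),\label{eq:int}\\
\Ra&=\max\ \big(I(S,X;Y)-I(S;W,Y)\big),\label{eq:amp}\\
\Rg&=\max\ \big(I(W;Y)-I(W;S)\big).\label{eq:gp}
\end{align}
The maximum is over i.i.d.\ $k$-schemes in \eqref{eq:hyb}, over all $k$-schemes in \eqref{eq:int}, and over $1$-schemes in \eqref{eq:amp}. In \eqref{eq:gp} the action $V$ is ignored, and the only constraint on $W$ is the Markov chain $W-(S,X)-Y$. We record three elementary facts.
\begin{itemize}
\item[(F1)] Adding the decoder's private randomness to $W$ changes none of these quantities. We thus take $V^k$ to be a function of $(W,Y^k)$ in all upper bounds.
\item[(F2)] By Carath\'eodory's theorem, $|\mc{W}|\le|\mc{B}|^k+1$ suffices in \eqref{eq:hyb} and $|\mc{W}|\le|\mc{B}|+1$ in \eqref{eq:int}--\eqref{eq:gp}. By compactness, the maxima exist and are upper semicontinuous in $\QQ$.
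\item[(F3)] We have $\Rh_1=\Ri_1$, and $\Rh_k\le\Ri_k$ because $H(Y^k)\le kH(Y)$. Independent copies give $\Ri_k\le\Ri_{mk}$. Time sharing within $W$ shows that $\Ri_k$ is concave.
\end{itemize}

\section{Achievability and Converse Results}\label{sec:bounds}

The sufficient condition of \cite{LT15} reads $\Rh_1(\QQ)>0$, and $\Rh_k$ is its $k$-letter extension. For $t\ge0$, define
\begin{equation}\label{eq:out}
\Ro_t=e^{-t}\Ra+te^{-t}\Rh_1+\big(1-(1+t)e^{-t}\big)\Rg .
\end{equation}

\begin{theorem}[Non-Causal Encoder and Decoder]\label{theo:main}
\mbox{}\\
1) Every achievable target is admissible.\\
2) If $\QQ$ is admissible and $0\le\R<\Ri_k(\QQ)$ for some $k$, then $(\R,\QQ)$ is achievable.\\
3) If $(\R,\QQ)$ is achievable, then $\R\le\Ro_t(\QQ)$ for all $t\ge0$. Moreover, $\Ri_k\le\Ro_t$ for all $k$ and $t$.
\end{theorem}

The proof is in App.~\ref{app:ach} and \ref{app:conv}. Item 1) and the case $k=1$ of item 2) are in \cite{LT15}. For $k\ge2$ the codeword is an interleaver, which tells both agents how to group the positions into $k$-tuples. The states in a tuple may therefore be correlated. Theorem~\ref{theo:gap} shows that $k=2$ already gives a strictly larger region than $k=1$.

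\begin{remark}
The outer bound of \cite[Theorem III.1]{LT15} requires $\max\big(I(W_1;Y|W_2)-I(W_2;S|W_1)\big)\ge0$. The choice $W_1=(S,X)$ with $W_2$ constant is always allowed, so this excludes no admissible target.
\end{remark}

The relevant benchmark for item 3) is thus $\R\le\min(\Ra,\Rg)$, which we do not claim as new. It follows from the converse arguments for state amplification \cite{KSC} and for the Gel'fand-Pinsker channel \cite{GP}; see also \cite{CM,BL}. It implies the information constraint $I(W;S)\le I(S,X;Y)$ of the outer bound in \cite{CLLB}. Both $\Rg$ and $\Ra$ are at least $\Rh_1$, the latter because the objective in \eqref{eq:amp} equals $I(W;Y)-I(W;S)+I(X;Y|W,S)$.

\begin{corollary}\label{coro:strict}
Suppose that $\alpha=\Ra-\Rh_1$ and $\beta=\Rg-\Rh_1$ are both positive at $\QQ$. Then every achievable $(\R,\QQ)$ satisfies
\[
\R\le\Rh_1+\beta\big(1-e^{-\alpha/\beta}\big)<\min(\Ra,\Rg).
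\]
\end{corollary}

This is item 3) with $t=\alpha/\beta$, together with $1-e^{-t}<\min(1,t)$. Hence the benchmark is never tight unless it coincides with the hybrid coding rate.

\section{Strict Improvements for Particular Cases}\label{sec:cases}

\subsection{A channel of lines and planes}

Let $\F$ be the field with $q=2^\ell$ elements, and let $\varepsilon=1/(2\ell)$. A \emph{line} in $\F^2$ is the graph of an affine map $\F\to\F$. A \emph{plane} in $\F^3$ is the graph of an affine map $\F^2\to\F$. A \emph{random} line or plane through a point has a linear part that is uniform and drawn independently of everything else.

Problem $\Pb$ has state $S=(B,A)$. The mode $B$ is uniform on $\{1,2\}$ and, given $B$, the value $A$ is uniform on $\F^B$. The input is $X\in\F^2$, with first coordinate $X'$. The channel draws an independent test flag $\tau\sim\mathrm{Bernoulli}(\varepsilon)$ and outputs $Y=(B,\tau,O)$, where $O$ is as follows.
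\begin{center}
\begin{tabular}{c|l|l}
&$\tau=0$&$\tau=1$\\\hline
$B=1$&a random line through $X$&$X$\\
$B=2$&a random plane through $(A,X')$&nothing
\end{tabular}
\end{center}
The action $V$ consists of an element of $\F$ and a line. It is a \emph{hit} if $B=1$ and the element equals $A$, or if $B=2$ and the line contains $A$. Put $p(\QQ)=\QQ(\text{hit}\,|\,\tau=1)$. We denote by $\Pb_1$ and $\Pb_2$ the problems in which the mode is fixed.

The \emph{swap scheme} acts on a position $i$ of mode 1 and a position $j$ of mode 2. The encoder sends
\[
X_i=A_j,\qquad X_j=(A_i,0).
\]
From $Y_i$ the decoder always obtains a line through $A_j$, so it hits at $j$. If $\tau_i=1$ and $\tau_j=0$, it knows $A_j$ and a plane through $(A_j,A_i)$, so it also hits at $i$. All other action components are set to fixed values. The average $\QQ^\star$ of the laws of the two positions satisfies
\begin{equation}\label{eq:swap}
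\ell\,p(\QQ^\star)\ge\ell(1-\varepsilon/2)=\ell-\tfrac14 .
\end{equation}

\begin{theorem}[Hybrid Coding Is Not Optimal]\label{theo:gap}
The target $\QQ^\star$ is achievable and $\Ri_2(\QQ^\star)\ge0$, whereas
\[
\Rh_1(\QQ^\star)\le(11-2\ell)/4 .
\]
For $\ell\ge6$ this is negative, and there are targets near $\QQ^\star$ with $\Rh_1<0<\Ri_2$.
\end{theorem}

The proof is in App.~\ref{app:gap}; the idea is as follows. Mode 2 is a dirty paper channel whose interference is multiplied by a fading coefficient unknown to the encoder. It carries at most one bit, while a hit in this mode costs about $\ell$ bits. In mode 1, a hybrid code can carry $\ell$ bits or secure a hit, but not both. The swap scheme does both, because the plane reveals a relation between the state and the input of \emph{another} position.

The same channel separates the new converse from the benchmark at rate zero.

\begin{proposition}\label{prop:out}
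For $\ell\ge7$, problem $\Pb_2$ has an admissible target with $\Ro_1<0\le\min(\Ra,\Rg)$.
\end{proposition}

\subsection{State communication}

In state communication the input is free and only a distortion $d(S,V)$ is measured. Problem $\bar\Pb$ is obtained from $\Pb$ by adding to the state an independent uniform key $J$ of $K=8\ell^3$ bits. The channel also outputs $J$ when $\tau=1$, and the action also contains a guess $\hat J$. The distortion is $0$ if there is a hit and $\hat J=J$, and is $1$ otherwise. Put $\gamma(\QQ)=1-\E_\QQ[d]$, and define $\bar\Pb_1,\bar\Pb_2$ by fixing the mode. Large labels are also used in \cite{HLL}, there to remove a constraint on the input distribution.

\begin{theorem}[State Communication]\label{theo:state}
In problem $\bar\Pb$, some achievable target has $\gamma\ge(4\ell-1)/(8\ell^2)$. Every target with $\Rh_1\ge0$ has $\gamma\le(2\ell+14)/(8\ell^2)$.
\end{theorem}

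The proof is in App.~\ref{app:state}. For $\ell\ge8$, hybrid coding thus misses the minimal distortion. The ratio of the two bounds tends to $2$ as $\ell$ grows.

\subsection{Finite-letter extensions}

Applying hybrid coding to blocks of a fixed length does not restore optimality, even if this length may depend on the problem and on the target.

\begin{theorem}[No Finite Extension Is Optimal]\label{theo:finite}
There exist a problem with finite alphabets and an achievable target $\QQ$ such that $\Rh_k(\QQ)\le-2^{-k}$ for every $k\ge1$.
\end{theorem}

The proof, in App.~\ref{app:mode1} and \ref{app:finite}, uses the converse of Theorem~\ref{theo:main}.

\begin{remark}
Theorems~\ref{theo:gap} and \ref{theo:finite} also give counterexamples in the model of \cite{CS}, where the channel has no state. Take $(\hat S,X)$ as input, $\mc{T}(y|\hat s,x)$ as channel, and let the target impose $\hat S=S$. The $k$-schemes are unchanged and the codes carry over.
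\end{remark}

\section{Conclusion}\label{sec:conclusion}

With a non-causal encoder and decoder, hybrid coding is optimal neither for empirical coordination nor for state communication. For coordination, none of its finite-letter extensions is optimal either. Interleaving gives a strictly larger inner bound, and \eqref{eq:out} gives a strictly smaller outer bound. We have not found an exact single-letter characterization. We also do not know whether, for each problem, some finite $k$ suffices in \eqref{eq:int}.

\appendix

\subsection{Achievability of Theorem \ref{theo:main}}\label{app:ach}

Let $P$ be a $k$-scheme attaining \eqref{eq:int}, with its conditional laws extended arbitrarily outside their supports. Put
\[
\rho_S=H(S)-\tfrac1kH(S^k|W),\quad \rho_Y=H(Y)-\tfrac1kH(Y^k|W).
\]
Both are nonnegative. Choose $\R'>\rho_S$ with $\R+\R'<\rho_Y$, and a small $\delta>0$. Ignoring fewer than $k$ positions, let $n=kn'$. We read a sequence of length $n$ as $n'$ consecutive $k$-tuples. Fix sequences $(w^{n'},\tilde s^n)$ whose joint type tends to $P_{WS^k}$ as $n\to\infty$.
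\begin{itemize}
\item \textit{Random codebook.} Draw independent uniform permutations $\pi(m,l)$ of the $n$ positions, for $m\le\lceil2^{n\R}\rceil$ and $l\le\lceil2^{n\R'}\rceil$.
\item \textit{Encoding function.} Given $m$, take the least $l$ for which $(w^{n'},\pi(m,l)S^n)$ has type within $\delta$ of $P_{WS^k}$. Draw the inputs of each tuple from $P_{X^k|WS^k}$ and send them at their original positions. If there is no such $l$, send a fixed sequence.
\item \textit{Decoding function.} Find the unique $(m,l)$ for which $(w^{n'},\pi(m,l)Y^n)$ has type within $2\delta$ of $P_{WY^k}$. Draw the actions of each tuple from $P_{V^k|WY^k}$ and undo the permutation.
\end{itemize}
We use the standard estimates for the sizes of type classes \cite[Ch.~2]{CK}.

\textit{Covering.} With probability tending to one, the type of $S^n$ is within $n^{-1/3}$ of $\PP$. Fix such a sequence $s^n$. Changing $o(n)$ letters of $\tilde s^n$ turns it into a rearrangement of $s^n$, whose joint type with $w^{n'}$ still tends to $P_{WS^k}$. There are $2^{n'H(S^k|W)-o(n)}$ sequences with this joint type, and all are rearrangements of $s^n$. In total $s^n$ has at most $2^{nH(S)+o(n)}$ rearrangements. Each permutation is thus accepted with probability at least $2^{-n\rho_S-o(n)}$, and encoding succeeds with probability tending to one.

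By the law of large numbers, the selected index then passes the decoder's test with probability tending to one. With actions drawn from this index, the joint type of the tuples is within $3\delta$ of $P$ with probability tending to one. The type of the letters is then within $3\delta$ of $\QQ$.

\textit{Packing.} Fix any $y^n$. No permutation passes the decoder's test unless the type of $y^n$ is within $2\delta$ of $\QQ_Y$. Counting types, a uniform permutation therefore passes with probability at most $2^{-n(\rho_Y-\eta)+o(n)}$, where $\eta\to0$ as $\delta\to0$.

Now fix an index $c=(m',l')$. Run the encoder and the channel with the same randomness, but with $c$ deleted from the codebook. The resulting output is independent of $\pi(c)$. It equals $Y^n$ whenever the true encoder succeeds and selects an index other than $c$. By the union bound, the probability that encoding succeeds and a wrong index passes is at most $2^{n(\R+\R'-\rho_Y+\eta)+o(n)}$. This tends to zero for small $\delta$. Fixing the codebook and the private randomness gives a deterministic code.

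\subsection{Converse of Theorem \ref{theo:main}}\label{app:conv}

We first prove $\Ri_k\le\Ro_t$. Take an $n$-scheme for $\QQ$, and put $c=H(S)-H(Y)$, $\nu=H(Y|S,X)$ and
\[
r=\tfrac1n\big(H(S^n|W)-H(Y^n|W)\big)-c .
\]
Permute the positions uniformly at random and add the permutation to $W$. This preserves $r$. Every position now has law $\QQ$, and entropies conditioned on $W$ are invariant under permutations of the positions. Define
\begin{align*}
W_j&=(W,S^{j-1},Y^{-j}),& a_j&=H(S_j|W_j,Y_j),\\
\Gamma_j&=H(S^j|W,Y^n),& b_j&=H(Y_j|W_j,S_j),
\end{align*}
so that $\Gamma_j=a_1+\dots+a_j$. The channel is memoryless and $V_j$ is a function of $(W_j,Y_j)$. Hence $W_j$ defines a $1$-scheme for $\QQ$ at position $j$. Since $a_j-b_j=H(S_j|W_j)-H(Y_j|W_j)$, we get
\begin{equation}\label{eq:ab}
a_j\le\Ra+c+\nu,\qquad a_j-b_j\le\Rh_1+c .
\end{equation}
With $U_i=(W,S^{i-1},Y_{i+1}^n)$, we also have for every $j$
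\begin{align}
&H(S^n|W)-H(S^j,Y_{j+1}^n|W)\nonumber\\
&\quad=\sum_{i>j}\big(H(S_i|U_i)-H(Y_i|U_i)\big)\le(n-j)(\Rg+c),\label{eq:tail}\\
&H(S^j,Y_{j+1}^n|W)-H(Y^n|W)\nonumber\\
&\quad=\Gamma_j-H(Y^j|W,S^j,Y_{j+1}^n)\le\Gamma_j-jb_j .\label{eq:head}
\end{align}
Eq.~\eqref{eq:tail} is a telescoping sum, bounded using the Markov chain $U_i-(S_i,X_i)-Y_i$.\\
Eq.~\eqref{eq:head} holds because the subtracted entropy is at least $\sum_{i\le j}H(Y_i|W,S^j,Y^{-i})$, and by symmetry each term equals $b_j$.

Adding \eqref{eq:tail} and \eqref{eq:head} and using \eqref{eq:ab} gives
\begin{equation}\label{eq:cut}
nr\le\Gamma_j-ja_j+j\Rh_1+(n-j)\Rg .
\end{equation}
Since $H(Y^n|W,S^n)\ge n\nu$, we also have
\begin{equation}\label{eq:last}
r\le\Gamma_n/n-c-\nu .
\end{equation}
Fix $1\le m\le n$ and put $\sigma=\sum_{j=m}^{n-1}1/j$. Divide \eqref{eq:cut} by $j(j-1)$, sum over $m<j\le n$, and add \eqref{eq:last}. Because
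\[
\frac{\Gamma_j-ja_j}{j(j-1)}=\frac{\Gamma_{j-1}}{j-1}-\frac{\Gamma_j}{j},
\]
the result is
\[
\frac nm\,r\le\frac{\Gamma_m}{m}-c-\nu+\sigma\Rh_1+\Big(\frac nm-1-\sigma\Big)\Rg .
\]
By \eqref{eq:ab}, $\Gamma_m/m-c-\nu\le\Ra$. Therefore
\[
\Ri_n\le\frac mn\Ra+\frac{m\sigma}n\Rh_1+\Big(1-\frac{m(1+\sigma)}n\Big)\Rg .
\]
Let $n\to\infty$ through multiples of $k$, with $m=\lceil ne^{-t}\rceil$. Then $\sigma\to t$, and (F3) gives $\Ri_k\le\Ro_t$.

Now let $(\R,\QQ)$ be achievable. A code with parameters $(n,\delta)$ is an i.i.d.\ $n$-scheme with $W=M$ for its expected type $\QQ_n$. This distribution is admissible and within $2\delta$ of $\QQ$, which proves item 1). By Fano's inequality,
\[
(1-\delta)(\R-\delta)-1/n\le\Rh_n(\QQ_n)\le\Ro_t(\QQ_n).
\]
The weights in \eqref{eq:out} are nonnegative, so $\Ro_t$ is upper semicontinuous by (F2). Letting $\delta\to0$ and $n\to\infty$ proves item 3).

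\subsection{Proofs of Theorem \ref{theo:gap} and Proposition \ref{prop:out}}\label{app:gap}

The first lemma is a variant of the universal hashing argument of \cite{BBCM}.

\begin{lemma}\label{lem:hash}
Let $W$ and a point $G$ be jointly distributed, and let $L$ be a random line or plane through $G$. For every $\F$-valued function $C$ of $(W,G)$,
\[
I(W;L)\le\ell+1-H(C|W).
\]
\end{lemma}
\begin{IEEEproof}
We have $I(W;L)=I(G;L)-I(G;L|W)$ and $I(G;L)\le\ell$. Condition on $W=w$, and let $\mu$ and $\mu_C$ be the laws of $G$ and $C$. Then $I(G;L)=-\E\log\mu(L)$, where $\mu(L)$ is the mass of the set $L$. Any point other than $G$ lies on $L$ with probability at most $1/q$, so
\[
\E[\mu(L)|G]\le\mu(G)+1/q\le\mu_C(C)+1/q .
\]
Two applications of Jensen's inequality give
\[
I(G;L)\ge H(C)-\E\log\Big(1+\frac1{q\mu_C(C)}\Big)\ge H(C)-1 .
\]
It remains to average over $w$.
\end{IEEEproof}

\begin{lemma}\label{lem:single}
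For every admissible target,
\begin{align*}
\text{in }\Pb_1:\ \ &\Rh_1+\ell p\le\ell+3,\\
\text{in }\Pb_2:\ \ &\Rh_1+\ell p\le2,\quad\Ra+\ell p\le\ell+1,\quad\Rg\le1 .
\end{align*}
\end{lemma}
\begin{IEEEproof}
Draw the line or plane $L$ whatever the value of $\tau$. The flag $\tau$ is independent of $(W,A,X,L)$.

In $\Pb_1$, let $C$ be the decoder's guess of $A$ upon receiving the test output $X$. It is a function of $(W,X)$, and $\Pr(C=A)=p$. Lemma~\ref{lem:hash} and Fano's inequality give
\begin{align*}
I(W;Y)&\le I(W;L)+2\varepsilon\ell\le\ell+2-H(C|W),\\
I(W;A)&\ge\ell-H(C|W)-1-(1-p)\ell .
\end{align*}
Subtracting proves the first bound.

In $\Pb_2$, write $A=(A',A'')$. Lemma~\ref{lem:hash} with $C=A'$ gives $I(W;Y)\le\ell+1-H(A'|W)$. Hence
\[
I(W;Y)-I(W;A)\le1-\ell+H(A''|W,A')\le1,
\]
which bounds $\Rg$. On a test, the decoder's line depends on $W$ only. Evaluating it at $A'$ gives $A''$ with probability $p$, so $H(A''|W,A')\le1+(1-p)\ell$. This bounds $\Rh_1$. It also gives $I(W;A)\ge\ell p-1$, which bounds $\Ra$ because $I(S,X;Y)\le\ell$.
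\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{theo:gap}]
Both agents know the modes. They pair the $i$-th position of mode 1 with the $i$-th position of mode 2 and apply the swap scheme. The fraction of unpaired positions tends to zero in probability, so $\QQ^\star$ is achievable.

The swap scheme is a $2$-scheme with constant $W$. It has $H(S)=1+\frac12H(S_1,S_2)$ and $H(Y)=1+\frac12\big(H(Y_1)+H(Y_2)\big)$. Thus $\Ri_2(\QQ^\star)\ge\frac12I(Y_1;Y_2)\ge0$.

The mode is part of both $S$ and $Y$, so every $k$-scheme satisfies
\begin{multline}\label{eq:modes}
I(W;Y^k)-I(W;S^k)\\=I(W;Y^k|B^k)-I(W;S^k|B^k).
\end{multline}
Given $B=b$, a $1$-scheme for $\Pb$ is a $1$-scheme for $\Pb_b$. Lemma~\ref{lem:single} then gives $\Rh_1+\ell p\le(\ell+5)/2$ in $\Pb$, and \eqref{eq:swap} yields the stated bound.

Finally, let $\QQ_0$ have $X$ uniform and independent of $S$, and $V$ constant. The choice $W=X$ shows that $\Ri_1(\QQ_0)>0$. By (F3), $\Ri_2$ is positive at $(1-\eta)\QQ^\star+\eta\QQ_0$ for $0<\eta\le1$. By (F2), $\Rh_1$ is negative there when $\ell\ge6$ and $\eta$ is small.
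\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:out}]
By (F3), Theorem~\ref{theo:main} and Lemma~\ref{lem:single}, every admissible target of $\Pb_2$ satisfies, for all $k$,
\begin{equation}\label{eq:mode2}
\Rh_k+\ell p\le\Ro_1+\ell p\le(1-1/e)\ell+2 .
\end{equation}
Let $W$ be a random line through $A$ with probability $1-\varepsilon$, and an erasure otherwise. Let $X$ be uniform and independent of $(W,A)$, and let the decoder output $W$ when it is a line. Then $Y$ is independent of $(W,A)$, and $I(S,X;Y)=I(S;W,Y)=(1-\varepsilon)\ell$. So $\Ra\ge0$, while $\Rg\ge0$ always holds. Since $\ell p\ge\ell-\frac12$, \eqref{eq:mode2} gives $\Ro_1\le\frac52-\ell/e<0$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{theo:state}}\label{app:state}

The \emph{rate} of an i.i.d.\ $k$-scheme is the objective in \eqref{eq:hyb}. Put $\lambda=\ell/\varepsilon=2\ell^2$ and $\Theta=\{i:\tau_i=1\}$.

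\begin{lemma}\label{lem:key}
Consider an i.i.d.\ $k$-scheme for $\bar\Pb_b$ with rate $\bar r$ and success probability $\gamma$. There is an i.i.d.\ $k$-scheme for $\Pb_b$ whose rate $r$ and hit probability $p$ satisfy $\bar r+\lambda\gamma\le r+\ell p+1$.
\end{lemma}
\begin{IEEEproof}
Let $S^k$ and $Y^k$ be the states and outputs without the keys. Keep the same actions, dropping $\hat J^k$, and use $W'=(W,J^k)$. This is an i.i.d.\ $k$-scheme for $\Pb_b$. Put $\kappa=I(W;J^k)$. The keys are i.i.d.\ and independent of $S^k$, and $\tau^k$ is independent of $W'$. Hence
\begin{align*}
I(W;S^k,J^k)&=\kappa+I(W';S^k),\\
I(W;\tau^k,J_\Theta)&\le\E\sum_{i\in\Theta}I(W;J_i|J^{i-1})=\varepsilon\kappa,\\
I(W;Y^k|\tau^k,J_\Theta)&\le I(W';Y^k).
\end{align*}
It follows that $\bar r\le r-(1-\varepsilon)\kappa/k$.

Now condition on any value of $\tau^k$. Each $Y_i$ takes at most $q^3$ values, so
\[
\sum_{i\notin\Theta}I(J_i;W,Y^k,J_\Theta)\le I(J^k;W,Y^k)\le\kappa+3k\ell .
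\]
By Fano's inequality, the expected number of keys guessed correctly outside $\Theta$ is at most $(\kappa+3k\ell+k)/K$. The test positions contribute at most $\varepsilon p$ to $\gamma$. As $\lambda/K=1/(4\ell)$, we obtain $\lambda\gamma\le\ell p+\kappa/(4\ell k)+1$. The lemma follows because $1/(4\ell)\le1-\varepsilon$.
\end{IEEEproof}

By \eqref{eq:modes} and Lemmas~\ref{lem:single} and \ref{lem:key}, $\Rh_1+\lambda\gamma\le(\ell+7)/2$ in $\bar\Pb$. On the other hand, use the swap scheme and copy the key at every test. By \eqref{eq:swap}, this achieves $\lambda\gamma\ge\ell-\frac14$. Dividing both bounds by $\lambda$ proves the theorem.

\subsection{A multi-letter bound for mode 1}\label{app:mode1}

We need a counterpart of \eqref{eq:mode2} for $\Pb_1$. For arbitrary random variables,
\begin{multline}\label{eq:absorb}
I(W;Y,N)-I(W;S)\\\le I(W,N;Y)-I(W,N;S)+H(N).
\end{multline}
Indeed, $I(W;Y,N)\le I(W;N)+I(W,N;Y)$ and $I(W,N;S)\le I(W;S)+H(N|W)$.

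\begin{lemma}\label{lem:line}
Let $(\Xi,X,L)$ have any joint law under which $L$ is a line containing the point $X$. Let $\hat X$ be the maximum a posteriori (MAP) estimate of $X$ from $(\Xi,L)$. Then
\[
H(L|\Xi)\ge2H(L|\Xi,X)-\ell\Pr(\hat X=X).
\]
\end{lemma}
\begin{IEEEproof}
Let $\tilde X$ be a conditionally independent copy of $X$ given $(\Xi,L)$. Then $\Pr(\tilde X=X)\le\Pr(\hat X=X)$. Two distinct points lie on at most one line, and each point lies on $q$ lines. Hence
\[
H(L|\Xi,X)\le I(L;\tilde X|\Xi,X)+\ell\Pr(\tilde X=X).
\]
By conditional independence, $I(L;\tilde X|\Xi,X)\le I(L;\tilde X|\Xi)$, and the latter equals $H(L|\Xi)-H(L|\Xi,X)$.
\end{IEEEproof}

\begin{lemma}\label{lem:mode1}
In $\Pb_1$, we have $\Rh_k+\ell p\le5\ell/4+9$ for all $k$.
\end{lemma}
\begin{IEEEproof}
Take an i.i.d.\ $k$-scheme of rate $r$, and draw a line $L_i$ at every position, including the tests. Put $N=(\tau^k,X_\Theta)$ and $\bar W=(W,N)$. Then $H(N)\le k+2\varepsilon\ell k=2k$, and $Y^k$ is a function of $(L^k,N)$. Since $H(L^k)-H(A^k)\le k\ell$, \eqref{eq:absorb} gives
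\begin{equation}\label{eq:m1}
kr\le H(A^k|\bar W)-H(L^k|\bar W)+k\ell+2k .
\end{equation}

Let $g_i(x)$ be the decoder's guess of $A_i$ when $Y_i$ is replaced by the test output $x$. The map $g_i$ is determined by $(W,Y^{-i})$, hence by $(\bar W,L^k)$. The error $E_i=A_i-g_i(X_i)$ is independent of $\tau_i$, so the probabilities $\Pr(E_i=0)$ average to $p$. Therefore
\begin{equation}\label{eq:m2}
H(E^k)\le k+k(1-p)\ell .
\end{equation}

We now reveal, in rounds, the states of the positions whose inputs can be decoded. Set $D_0=\emptyset$ and $\Omega_j=(D_1,\dots,D_j,A_{D_j})$. Let $D_{j+1}$ consist of $D_j$ and of all $i$ for which the MAP estimate of $X_i$ from $(\bar W,\Omega_j,L^i)$ is correct, with ties broken by a fixed rule. Choose $j\in\{0,1,2,3\}$ with $\E|D_{j+1}|-\E|D_j|\le k/4$. The chain $D_1\subseteq\dots\subseteq D_j$ takes at most $4^k$ values. We claim that
\begin{align}
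H(A^k|\bar W,\Omega_j)&\le\ell\,(k-\E|D_j|),\label{eq:m3}\\
H(\Omega_j|\bar W,L^k)&\le2k+H(E^k),\label{eq:m4}\\
H(L^k|\bar W,\Omega_j)&\ge2k\ell-4k-\ell\,\E|D_{j+1}|.\label{eq:m5}
\end{align}
Eq.~\eqref{eq:m3} holds because $\Omega_j$ contains $D_j$ and $A_{D_j}$.\\
Eq.~\eqref{eq:m4} holds because $\Omega_j$ is a function of $(\bar W,L^k,E^k)$ and the chain. Indeed, once $\Omega_{h-1}$ is known, the MAP estimates give $X_i$ for every $i\in D_h\setminus D_{h-1}$, and then $A_i=g_i(X_i)+E_i$.\\
Eq.~\eqref{eq:m5} is the sum over $i$ of Lemma~\ref{lem:line} with $\Xi_i=(\bar W,\Omega_j,L^{i-1})$, combined with
\[
\sum_iH(L_i|\Xi_i,X_i)\ge H(L^k|\bar W,A^k,X^k,\Omega_j)\ge k\ell-2k .
\]
In the last step, the slopes are uniform and independent of $(\bar W,A^k,X^k)$, and $\Omega_j$ adds only the chain to this conditioning.

Finally,
\begin{align*}
&H(A^k|\bar W)-H(L^k|\bar W)\\
&\le H(A^k|\bar W,\Omega_j)+H(\Omega_j|\bar W,L^k)-H(L^k|\bar W,\Omega_j)\\
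&\le-k\ell+k\ell/4+6k+H(E^k).
\end{align*}
With \eqref{eq:m1} and \eqref{eq:m2}, this gives $r\le\ell/4+9+(1-p)\ell$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{theo:finite}}\label{app:finite}

We start from $\bar\Pb$ with $\ell=128$. Put
\[
\Lambda_k=\max_\QQ\,(\Rh_k+\lambda\gamma),\qquad\Lambda=\sup_{k,\QQ}\,(\Ri_k+\lambda\gamma).
\]
The supremum is finite, since $-\log|\mc{S}|\le\Ri_k\le\log|\mc{Y}|$.

\textit{Step 1: $\Lambda\ge\Lambda_k+2^{-k}$.} Take an i.i.d.\ $k$-scheme attaining $\Lambda_k$. For $b\in\{1,2\}^k$, let $v(b)$ be the value of $\frac1k\big(I(W;Y^k)-I(W;S^k)\big)+\lambda\gamma$ under the conditional law given $B^k=b$. By \eqref{eq:modes}, $\Lambda_k=2^{-k}\sum_bv(b)$. The two constant patterns give i.i.d.\ $k$-schemes for $\bar\Pb_1$ and $\bar\Pb_2$. By \eqref{eq:mode2} and Lemmas~\ref{lem:key} and \ref{lem:mode1},
\begin{align}
v(1,\dots,1)+v(2,\dots,2)&\le\big(\tfrac94-\tfrac1e\big)\ell+13\nonumber\\
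&\le2\big(\ell-\tfrac14\big)-1 .\label{eq:pure}
\end{align}

Build a $2k$-scheme as follows. Draw $B^k=b$ uniformly, and give the last $k$ positions the opposite pattern $\bar b$. If $b$ is not constant, the two halves independently follow the conditional laws above for $b$ and $\bar b$. If $b$ is constant, use $k$ independent swap pairs. The auxiliary variable $\tilde W$ consists of $B^k$ and the auxiliary variables of the two halves, if any.

The average law of the letters is admissible. Given $B^k$, the $2k$ states are independent, each with the law of its mode. Hence
\begin{align*}
H(Y)-H(S)&=H(Y|B)-H(S|B)\\
&\ge\tfrac1{2k}\big(H(Y^{2k}|B^k)-H(S^{2k}|B^k)\big),
\end{align*}
and the value of this scheme in \eqref{eq:int} is at least
\[
\tfrac1{2k}\big(I(\tilde W;Y^{2k}|B^k)-I(\tilde W;S^{2k}|B^k)\big).
\]
Add $\lambda\gamma$ to this expression. A non-constant $b$ contributes $\frac12\big(v(b)+v(\bar b)\big)$, and a constant $b$ contributes at least $\ell-\frac14$. By \eqref{eq:pure}, the average is at least $\Lambda_k+2^{-k}$.

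\textit{Step 2: one target for all $k$.} Choose $(k_j,\QQ_j)$ approaching the supremum $\Lambda$. Along a subsequence, $\QQ_j\to\QQ_\infty$ and $\Ri_{k_j}(\QQ_j)\to\R_\infty$, with $\R_\infty+\lambda\gamma(\QQ_\infty)=\Lambda$. Step 1 gives
\begin{equation}\label{eq:limit}
\Rh_k(\QQ_\infty)\le\R_\infty-2^{-k}\quad\text{for all }k .
\end{equation}

\textit{Step 3: reduction to rate zero.} Choose a positive integer $m>-\R_\infty$. Add to the channel a noiseless link carrying an $m$-bit symbol $N$. Add to the state an independent component $G$ with $H(G)=m+\R_\infty$, which does not affect the channel, and add to the action an estimate $\hat G$. Extend each target $\QQ$ to $\QQ^+$ by taking $N$ uniform and $\hat G=G$, with $N$, $G$ and the old variables independent.

Adding $(N^k,G^k)$ to $W$ shows that
\begin{equation}\label{eq:plus}
\Ri_k(\QQ^+)\ge\Ri_k(\QQ)+m-H(G)=\Ri_k(\QQ)-\R_\infty .
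\end{equation}
Conversely, take an i.i.d.\ $k$-scheme for $\QQ^+$ and put $W'=(W,G^k)$. The sequence $G^k$ is independent of $S^k$ and is a function of $(W,Y^k,N^k)$. Therefore
\begin{multline*}
I(W;Y^k,N^k)-I(W;S^k,G^k)\\=I(W';Y^k,N^k)-I(W';S^k)-kH(G).
\end{multline*}
Apply \eqref{eq:absorb} with $H(N^k)\le km$. Since $(W',N^k)$ defines an i.i.d.\ $k$-scheme for $\QQ$, we get $\Rh_k(\QQ^+)\le\Rh_k(\QQ)-\R_\infty$. By \eqref{eq:limit}, $\Rh_k(\QQ_\infty^+)\le-2^{-k}$ for every $k$.

It remains to show that $\QQ_\infty^+$ is achievable. The enlarged problem has a target $\QQ_0$ with $\Ri_1(\QQ_0)>0$: take constant actions and $W=N$ uniform and independent of the state. By \eqref{eq:plus}, $\liminf_j\Ri_{k_j}(\QQ_j^+)\ge0$. For fixed $0<\eta<1$, (F3) then gives
\[
\Ri_{k_j}\big((1-\eta)\QQ_j^++\eta\QQ_0\big)>0
\]
for all large $j$. These mixtures are achievable by Theorem~\ref{theo:main}. The achievable set is closed, so letting $j\to\infty$ and then $\eta\to0$ completes the proof.

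\end{document}
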